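\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{High-rate locally correctable codes\\ with linear-time encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spielman (1996) constructed asymptotically good codes that can be encoded by circuits of linear size. Kopparty, Saraf and Yekhanin (2014) constructed codes of rate close to $1$ in which any symbol can be corrected with $n^\epsilon$ queries. We show that one code can have both properties. For every $R<1$ and $\epsilon>0$, we give explicit binary linear codes of rate $R$ that are locally correctable and locally decodable from a constant fraction of errors in time $n^\epsilon$, and that are encoded by circuits of size $O(n)$ and depth $O(\log n)$. They can also be decoded globally in linear time. Over large constant alphabets, our codes approach the Singleton bound. To our knowledge, linear-size encoders were not known at any constant rate for any exponent $\epsilon<1$.
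\end{abstract}

\section{Introduction}

This paper concerns the cost of encoding a \emph{locally correctable code}. We show that a constant number of gates per bit is enough, even at rates close to $1$.

For us, a \emph{code} is an injective $\F_2$-linear map $E:\F_2^k\to\Sigma^n$, where $\Sigma$ is a vector space over $\F_2$. Its \emph{length} is $n$, its \emph{rate} is $k/(n\log|\Sigma|)$, and it is \emph{binary} if $\Sigma=\F_2$. We are interested in two kinds of efficiency. An encoder has to touch the whole message, so the best we can hope for is \emph{linear time}, by which we mean a circuit with $O(n)$ gates. A decoder that wants a single symbol can hope for \emph{sublinear time}, in the following sense.

\begin{definition}\label{def:local}
A code $E:\F_2^k\to\Sigma^n$ is \emph{$(\delta,Q)$-local} if there is a randomized algorithm with the following guarantee. Given oracle access to a word that differs from $E(x)$ in at most $\delta n$ positions, it makes at most $Q$ queries and returns any requested bit of $x$, or any requested symbol of $E(x)$, with probability at least $2/3$.
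\end{definition}

Thus a local code is both a locally decodable code (LDC) \cite{KT00} and a locally correctable code (LCC).

Each kind of efficiency is known to be compatible with high rate and constant $\delta$. Whether the two are compatible with each other has, as far as we know, remained open. Table~\ref{tab} summarizes the situation. Our main result is that they are compatible, for $Q=n^\epsilon$ and every constant $\epsilon>0$.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\hline
Code & Queries & Known encoder size\\
\hline
Linear-time codes \cite{Spi96,GI05} & $n$ & $O(n)$\\
Multiplicity and lifted codes \cite{KSY14,GKS13} & $n^\epsilon$ & superlinear\\
Expander codes \cite{HOW15} & $n^\epsilon$ & superlinear\\
Amplified multiplicity codes \cite{KMRS17} & $2^{O(\sqrt{\log n\log\log n})}$ & superlinear\\
This paper & $n^\epsilon$ & $O(n)$\\
This paper, for any $g(n)\to\infty$ & $n^{o(1)}$ & $n\cdot g(n)$\\
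\hline
\end{tabular}
\caption{Codes of high rate that correct a constant fraction of errors.}\label{tab}
\end{table}

\paragraph{Contributions.}
\begin{enumerate}
\item We construct binary $(\delta,n^\epsilon)$-local codes of any rate below $1$, with encoders of linear size and logarithmic depth and with linear-time global decoders. Over a constant alphabet, $\delta$ can be arbitrarily close to the optimal value $(1-R)/2$.
\item We give a short analysis of local correction for expander codes, based on a recursive majority vote. It applies when the syndrome is nonzero and is available only through queries. The same calculation handles the global decoder.
\end{enumerate}
The constant in our size bound depends on $\epsilon$. In particular, we do not reach the query complexity of \cite{KMRS17} with linear size.

\paragraph{Organization.}
We next discuss earlier work, outline the construction and state our results. Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:lifted} shows that lifted codes have short syndromes that are cheap to compute. Section~\ref{sec:decode} places these syndromes on an expander and decodes from them. Section~\ref{sec:main} gives the recursive construction and proves Theorem~\ref{thm:main}.

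\subsection{Background and Related Work}

\subsubsection{Local codes of high rate}
Reed--Muller codes give $n^\epsilon$ queries at a small constant rate \cite{BFLS91}. Rate close to $1$ was first obtained by the multiplicity codes of Kopparty, Saraf and Yekhanin \cite{KSY14}, and then by the lifted codes of Guo, Kopparty and Sudan \cite{GKS13}. Kopparty, Meir, Ron-Zewi and Saraf \cite{KMRS17} brought the query complexity down to $n^{o(1)}$. They did so by showing that the distance amplification of Alon, Edmonds and Luby \cite{AEL95} preserves locality, even with expanders of growing degree. We use this fact as well.

These codes are built from polynomials. Fast polynomial arithmetic gives quasi-linear encoders for such codes (see, e.g., \cite{Cox19}), but it is not known to give linear ones. More recently, Dikstein, Hopkins, Impagliazzo and Pitassi \cite{DHIP26} obtained high-rate codes with efficient local list decoders from high-dimensional expanders. Their basic codes are approximate, in that they recover most message bits rather than all of them.

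The work closest to ours is that of Hemenway, Ostrovsky and Wootters \cite{HOW15}. They proved that an expander code is locally correctable with $n^\epsilon$ queries if its inner code has a suitable smooth reconstruction procedure, and they took inner codes from finite geometry. Their codes have sparse parity-check matrices. This makes the syndrome cheap to compute, but does not supply a fast encoder.

\subsubsection{Linear-time codes}
The expander codes of Sipser and Spielman \cite{SS96}, and their bipartite version due to Z\'emor \cite{Zem01}, are decodable in linear time. Spielman \cite{Spi96} obtained linear-time encoding by appending check bits to the message and protecting them recursively. Later work combined linear-time encoding with other properties. These include near-Singleton decoding radius \cite{GI05}, the Gilbert--Varshamov bound \cite{DI14}, local testability with $n^\epsilon$ queries \cite{Vid15}, and a good dual that is also fast to encode \cite{BIR26}.

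\paragraph{Why count gates?}
On a word RAM, one can encode $\log n$ messages at once with word operations, and so hide a logarithmic factor. Circuit size allows no such saving, and it is the measure in which Spielman's encoder is linear. Our encoders use only XOR gates of fan-in two.

\subsection{Our approach}

\subsubsection{Storing the syndrome}
We follow Spielman's outline and encode $x$ as $(x,E'(Hx))$. Here $H$ is the syndrome map of an expander code of the kind used in \cite{HOW15}, and $E'$ is a code for shorter messages. Given $Hx$, a bit of $x$ can be corrected with $n^\epsilon$ queries.

The difficulty is that many of these queries go to $Hx$, and each must be answered by the local decoder of $E'$. So query complexities multiply across the levels of the recursion. We cannot switch to an algebraic code until the message has shrunk by a polylogarithmic factor. With a fixed inner code this takes about $\log\log n$ levels, and the resulting bound $n^{\epsilon\log\log n}$ is useless.

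\subsubsection{Improving the inner code at each level}
Deeper levels handle fewer bits, so they can spend more gates on each bit. We use this budget to give them better inner codes, in such a way that the exponents of all the levels have a small sum.

Our inner codes are lifted parity-check codes in $m$ variables, and a level that uses one contributes $O(1/m)$ to the exponent. For fixed $m$, the relative redundancy of these codes is polynomially small in their length. Consequently a level can shrink the message by a factor $2^u$ using only $O(4^{m^2}u^2)$ gates per bit. We take $u=m^3$, which more than pays for doubling $m$ at the next level. Both the costs and the exponents then form convergent series. The deeper levels tolerate fewer errors, and we repair this by amplifying the distance after each one. This leads to our main theorem.

\begin{theorem}\label{thm:main}
For all $\alpha,\epsilon>0$ there is a $\delta>0$ such that, for every sufficiently large $k$, there is a code $E:\F_2^k\to\F_2^n$ satisfying the following.
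\begin{itemize}
\item The length is $n\le(1+\alpha)k$.
\item $E$ is computed by a circuit of size $O(n)$ and depth $O(\log n)$.
\item $E$ is $(\delta,n^\epsilon)$-local, and the local decoder runs in time $n^\epsilon$.
\item A deterministic algorithm decodes from $\delta n$ errors in time $O(n)$.
\end{itemize}
The circuit, and the tables used by the decoders, can be constructed in deterministic polynomial time.
\end{theorem}

One more round of amplification makes $\delta$ independent of $\epsilon$.

\begin{corollary}\label{cor:main}
Let $R\in(0,1)$ and $\epsilon>0$. For all sufficiently large $k$ there are explicit codes of rate at least $R$ that have the last three properties in Theorem~\ref{thm:main}, with either of the following choices:
\begin{enumerate}
\item any constant $\delta<(1-R)/2$, and an alphabet whose size depends only on $R$, $\delta$ and $\epsilon$;
\item the binary alphabet, and some $\delta>0$ that depends only on $R$.
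\end{enumerate}
\end{corollary}

Letting $\epsilon$ tend to zero slowly enough in the second part gives the last row of Table~\ref{tab}.

\begin{corollary}
For every $R\in(0,1)$ there is a $\delta>0$ such that, for every function $g(n)\to\infty$, there are binary $(\delta,n^{o(1)})$-local codes of rate at least $R$ with encoders of size at most $n\cdot g(n)$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. Circuits consist of XOR gates of fan-in two, and may use the constant $0$. Decoders run on a unit-cost RAM with words of logarithmic length. They may read tables that depend only on the code, such as adjacency lists and lists of gates. A query takes at least one step.

\begin{definition}
A code $E$ of length $n$ is a \emph{$(\delta,Q,T,\Delta)$-code} if
\begin{enumerate}
\item it is $(\delta,Q)$-local, with a local decoder that takes at most $Q$ steps;
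\item it is computed by a circuit of size at most $T$ and depth at most $\Delta$;
\item a deterministic algorithm recovers the message from up to $\delta n$ errors in at most $T$ steps.
\end{enumerate}
\end{definition}

Our recursion has an unbounded number of levels. For this reason, from now on implied constants are absolute unless we indicate otherwise.

\subsection{Polynomials, expanders and linear-time codes}

We use three known results. In each of them the object can be constructed in deterministic polynomial time.

\begin{proposition}[Fast division]\label{prop:div}
Fix a nonzero $g\in\F_2[Z]$ of degree less than $d$. The map $f\mapsto f\bmod g$ on polynomials of degree less than $d$ has a circuit of size $O(d\log^2d)$ and depth $O(\log d)$.
\end{proposition}

Indeed, the remainder is obtained from two multiplications by fixed polynomials \cite[Section 9.1]{GG13}. Multiplication has bilinear circuits of size $O(d\log d\log\log d)$ and depth $O(\log d)$ \cite{CK91}.

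\begin{proposition}[Expanders]\label{prop:exp}
There are constants $c\in(0,1)$ and $d_0$ with the following property. For every $N\ge1$ and every power of two $d\ge d_0$, there is a $d$-regular bipartite multigraph with $N$ vertices on each side, whose normalized biadjacency matrix has second singular value at most $\lambda=d^{-c}$.
\end{proposition}

To obtain these graphs, start with constant-degree expanders on $N$ vertices (see \cite{HLW06} and the preliminaries of \cite{KMRS17}), and add loops to make the degree a power of two. Take the largest power of this graph with degree at most $d$, duplicate edges, and pass to the double cover.

Suppose $\phi$ is a $[0,1]$-valued function with mean $\mu$ on one side of such a graph. For a vertex $v$ on the other side, write $\bar\phi(v)$ for the average of $\phi$ over the neighbors of $v$, counted with multiplicity. Then $\bar\phi$ also has mean $\mu$, and the singular value bound gives
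\begin{equation}\label{eq:mix}
\Ex_v\,\bar\phi(v)^2-\mu^2=\Ex_v\,(\bar\phi(v)-\mu)^2\le\lambda^2\mu .
\end{equation}

\begin{proposition}[Spielman \cite{Spi96}]\label{prop:spi}
There are a constant $\rho_0>0$ and a constant power of two $A$ such that, for every $b\ge1$, there is a code $S_b:\F_2^b\to\F_2^{Ab}$ that has a circuit of size $O(b)$ and depth $O(\log 2b)$, and that is decodable from a $\rho_0$ fraction of errors in time $O(b)$.
\end{proposition}

Here we pad messages and codewords with zeros to get these exact lengths.

\subsection{Distance amplification and a base code}

The statements below follow from standard constructions \cite{AEL95,GI05,KMRS17,BFLS91}. Because we need to track all four parameters, we prove them in Appendix~\ref{app}.

Call $B:\F_2^b\to\Gamma^D$ a \emph{$(\rho,t,\Delta')$-block code} if it has a circuit of size at most $t$ and depth at most $\Delta'$, and a deterministic decoder that corrects $\rho D$ errors and halts within $t$ steps on every input. We always take $t\ge\max\{2,D\log|\Gamma|\}$.

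\begin{lemma}\label{lem:ael}
Let $E$ be a $(\delta,Q,T,\Delta)$-code of length $n$, and let $B:\F_2^b\to\Gamma^D$ be a $(\rho,t,\Delta')$-block code. Then the following codes exist, with the same message length as $E$.
\begin{enumerate}
\item If the alphabet of $E$ is $\F_2^b$, there is a $(\rho\delta,\ Qt^{O(1)},\ T+O(nt),\ \Delta+\Delta')$-code of length $nD$ over $\Gamma$.
\item Suppose that $E$ is binary, $n\ge b$, $0<\gamma<\rho$, and $D\ge d_0$ is a power of two with $D^{-2c}\le\gamma^2\delta/2$. Let $N=\lceil n/b\rceil$. Then there is a $(\rho-\gamma,\ Qt^{O(1)},\ T+O(Nt),\ \Delta+\Delta')$-code of length $N$ over $\Gamma^D$.
\end{enumerate}
\end{lemma}

Set $\delta_0=\rho_0^2/2$ and $A_1=2A^2$.

\begin{corollary}\label{cor:amp}
A binary $(\delta,Q,T,\Delta)$-code of length $n$, with $\delta\le1/2$, can be turned into a binary
\[
\big(\delta_0,\ Q\,\delta^{-O(1)},\ T+O(n),\ \Delta+O(\log(1/\delta))\big)\text{-code}
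\]
with the same message length and with length at most $A_1n$.
\end{corollary}

\begin{lemma}\label{lem:base}
For every $\eta>0$ and $k\ge2$ there is a binary
\[
\big(\delta_0,\ O_\eta(k^\eta),\ O_\eta(k^{1+\eta}),\ O_\eta(\log k)\big)\text{-code}
\]
with message length $k$ and length $O_\eta(k^{1+\eta})$.
\end{lemma}

\section{Syndromes of lifted codes}\label{sec:lifted}

In this section we define the inner syndrome map. It has two parameters: a power of two $m\ge8$, which controls locality, and an integer $u\ge1$, which controls compression. Put
\[
w=\log(2m),\qquad r=(u+1)(2m)^m,\qquad q=2^{wr},\qquad d=d(m,u)=q^m .
\]
Since $\log d=mwr\le(2m)^{m+2}u$, we have
\begin{equation}\label{eq:d}
u+1\le\log d\le 2^{m^2}u .
\end{equation}

A \emph{line sum} of a word $y:\F_q^m\to\F_2$ is the sum of $y$ over an affine line. The lifted parity-check code consists of the words whose line sums all vanish. We first bound its redundancy. Bounds of this form, and the use of windows of binary digits to prove them, are due to \cite{GKS13}. We argue in the dual code, by counting the monomials that can occur in the indicator of a line, as Li and Wootters \cite[Appendix B]{LW19} do in two variables.

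\begin{lemma}\label{lem:rank}
The indicator vectors of the lines of $\F_q^m$ span a space of dimension less than $2^{-u-1}d$ over $\F_2$.
\end{lemma}

\begin{proof}
Extending scalars does not change the dimension, so we work over $\F_q$. Split the $wr$ binary digits of an integer in $\{0,\dots,q-1\}$ into $r$ windows of $w$ consecutive digits. Call $(e_1,\dots,e_m)\in\{0,\dots,q-1\}^m$ \emph{full} if there is a window in which every digit of every $e_j$ equals $1$. The number of tuples that are not full is
\[
(1-2^{-mw})^rd\le e^{-(u+1)}d<2^{-u-1}d .
\]
So it suffices to write the indicator of any line as a combination of monomials $X_1^{e_1}\cdots X_m^{e_m}$ whose exponent tuples are not full.

After permuting coordinates, the line is given by $X_j=a_jX_1+b_j$ for $2\le j\le m$. Its indicator is
\[
\prod_{j=2}^m\big(1+(X_j+a_jX_1+b_j)^{q-1}\big)
=\prod_{j=2}^m\Big(1+\prod_{s=0}^{wr-1}\big(X_j^{2^s}+(a_jX_1)^{2^s}+b_j^{2^s}\big)\Big).
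\]
Each monomial in the expansion has the form $\prod_{j\ge2}X_1^{i_j}X_j^{e_j}$, where $i_j,e_j\in\{0,\dots,q-1\}$ have no binary $1$ in common. Let $e_1\in\{0,\dots,q-1\}$ be the unique exponent such that
\begin{equation}\label{eq:exp}
z^{e_1}=\prod_{j\ge2}z^{i_j}\qquad\text{for all }z\in\F_q,
\end{equation}
where $0^0=1$.

Suppose that $e_2,\dots,e_m$ consist of ones in some window. Then $i_2,\dots,i_m$ consist of zeros there. Replacing $z$ by $z^2$ in \eqref{eq:exp} rotates the digits of all the exponents cyclically. Rotate until this window is the most significant one, and mark the new exponents with primes. Each $i_j'$ is less than $q/2^w=q/(2m)$, so $\sum_ji_j'<q/2$. By uniqueness, $e_1'=\sum_ji_j'$, and so the top digit of $e_1'$ is $0$. Hence $e_1$ has a zero in the window. This shows that $(e_1,\dots,e_m)$ is not full.
\end{proof}

To compute a syndrome quickly, we use the cyclic structure of the code.

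\begin{lemma}\label{lem:h}
There is a linear map $h$ from words $y:\F_q^m\to\F_2$ to strings of $2^{-u-1}d$ bits, such that every line sum of $y$ is a linear function of $h(y)$. The map $h$ has a circuit of size $O(d\log^2d)$ and depth $O(\log d)$.
\end{lemma}

\begin{proof}
Identify $\F_q^m$ with the field $\F_d$, and let $\zeta$ generate $\F_d^*$. Associate with $y$ the polynomial $f_y=\sum_{i=0}^{d-2}y(\zeta^i)Z^i$. Let $\mathcal L$ be the set of words with $y(0)=0$ whose line sums all vanish. Multiplication by $\zeta$ fixes $0$ and permutes the lines, so $\{f_y:y\in\mathcal L\}$ is a binary cyclic code. The degree of its generator polynomial $g$ equals its codimension, which is at most $2^{-u-1}d-1$ by Lemma~\ref{lem:rank}.

Let $h(y)=(y(0),\,f_y\bmod g)$, padded with zeros. The kernel of $h$ is $\mathcal L$, so every line sum factors linearly through $h$. The circuit is given by Proposition~\ref{prop:div}.
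\end{proof}

The polynomial $g$, and a table expressing each line sum in terms of $h$, can be found by linear algebra in time $d^{O(1)}$.

\section{Decoding from a syndrome}\label{sec:decode}

We now apply $h$ at every vertex of an expander, as in \cite{SS96,Zem01,HOW15}. The goal of this section is the following statement.

\begin{proposition}\label{prop:H}
There are constants $m_0$ and $C\ge3$ such that the following holds. Let $m\ge m_0$ be a power of two, let $u\ge1$, and let $k\ge d=d(m,u)$ be a power of two. Then there is a linear map $H:\F_2^k\to\F_2^{k/2^u}$ with a circuit of size $O(k\log^2d)$ and depth $O(\log d)$. Whenever $x$ and $y$ differ in at most $k/d^C$ positions:
\begin{enumerate}
\item given oracle access to $y$ and $Hx$, any bit of $x$ can be computed with probability at least $9/10$ in time $k^{O(1/m)}d^{O(1)}$;
\item given $y$ and $Hx$, all of $x$ can be computed deterministically in time $O(k\log^2d)$.
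\end{enumerate}
\end{proposition}

Choose $m_0\ge\max\{8,3/c,\log d_0\}$. Take the graph of Proposition~\ref{prop:exp} with degree $d$ and with $k/d$ vertices on each side. Since $\lambda=q^{-cm}\le q^{-3}$ and $q\ge16$,
\begin{equation}\label{eq:lambda}
8q^2\lambda\le1 .
\end{equation}
Index the bits of $x$ by the $k$ edges. At each vertex $v$, label the incident edges by the points of $\F_q^m$, so that the restriction $x|_v$ is a word on $\F_q^m$. Define
\[
Hx=\big(h(x|_v)\big)_v ,
\]
where $v$ runs over both sides. The output length, size and depth are as claimed, by Lemma~\ref{lem:h}.

Both decoders alternate between the two sides. Let $V_t$ be the left side for odd $t$ and the right side for even $t$. We begin with a lemma that controls their progress. For a nonnegative function $p$ on the edges, write $\|p\|=\sum_ep(e)$.

\begin{lemma}\label{lem:decay}
Let $p_0,p_1,\dots$ be $[0,1]$-valued functions on the edges, with $\|p_0\|\le\lambda^3k$. For $t\ge1$ and $v\in V_t$, let $a_t(v)$ be the average of $p_{t-1}$ over the edges at $v$. Suppose that
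\begin{equation}\label{eq:rule}
p_t(e)\le4q^2a_t(v)^2\qquad\text{for every edge $e$ at }v\in V_t .
\end{equation}
Then $\|p_t\|\le4q^2\lambda^{t-1}\|p_0\|\le\lambda^{t+1}k$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $\phi_t=\min\{1,4q^2a_t^2\}$, a function on $V_t$, and let $\mu_t$ be its mean. We have $p_t(e)\le\phi_t(v)$ for every edge $e$ at $v$. Therefore $\|p_t\|\le k\mu_t$ and $a_{t+1}\le\bar\phi_t$. Since $a_1^2\le a_1$, inequality \eqref{eq:lambda} gives
\[
\mu_1\le4q^2\|p_0\|/k\le\lambda^2 .
\]
If $\mu_t\le\lambda^2$, then \eqref{eq:mix} and \eqref{eq:lambda} give
\[
\mu_{t+1}\le4q^2(\mu_t^2+\lambda^2\mu_t)\le8q^2\lambda^2\mu_t\le\lambda\mu_t .
\]
By induction, $\mu_t\le\lambda^{t-1}\mu_1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
Let $p_0$ be the indicator of the positions where $x$ and $y$ differ. As $C\ge3$, we have $\|p_0\|\le\lambda^3k$.

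\smallskip\noindent\textbf{The local decoder.}
We define randomized procedures $P_t(e)$ that estimate $x_e$. The procedure $P_0(e)$ returns $y_e$. For $t\ge1$, let $v$ be the endpoint of $e$ in $V_t$, and let $z\in\F_q^m$ be the label of $e$ at $v$. The procedure $P_t(e)$ reads $h(x|_v)$ and returns the majority of three independent guesses, each made as follows.
\begin{enumerate}
\item Choose $\xi\in\F_q^m$ uniformly. For $\tau\in\F_q$, let $e_\tau$ be the edge at $v$ with label $z+\tau\xi$.
\item Compute $\sigma=\sum_{\tau\in\F_q}x_{e_\tau}$. If $\xi\ne0$, this is a line sum, so it is determined by $h(x|_v)$. If $\xi=0$, it is $0$, because $q$ is even.
\item Guess $\sigma+\sum_{\tau\ne0}P_{t-1}(e_\tau)$, using fresh randomness in each call.
\end{enumerate}
Let $p_t(e)$ be the probability that $P_t(e)\ne x_e$. A guess is correct if all of its recursive calls are. For each $\tau\ne0$, the edge $e_\tau$ is uniform among the edges at $v$. So a guess is wrong with probability at most $qa_t(v)$, and the majority is wrong with probability at most $3q^2a_t(v)^2$. This proves \eqref{eq:rule}.

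Take $t=\lceil\log k/(cm\log q)\rceil$, so that $\lambda^tk\le1$. By Lemma~\ref{lem:decay}, every edge has $p_t(e)\le\|p_t\|\le\lambda\le1/10$. The total number of calls is at most
\[
2(3q)^t\le2q^{2t}\le2q^2k^{2/(cm)},
\]
and each call does $d^{O(1)}$ work of its own.

\smallskip\noindent\textbf{The global decoder.}
We update $y$ in rounds. In round $t$, each $v\in V_t$ computes the line sums of the error pattern $y|_v+x|_v$ from $h(y|_v)+h(x|_v)$. It then flips every incident edge for which more than half of the lines through its label have sum $1$.

Now let $p_t$ be the indicator of the wrong edges after round $t$. There are $(d-1)/(q-1)\ge d/q$ lines through a point, and they are disjoint away from that point. Suppose $a_t(v)<1/(2q)$. Then more than half of the lines through any point contain no error at any other point, so after the round all edges at $v$ are correct. If instead $a_t(v)\ge1/(2q)$, then $4q^2a_t(v)^2\ge1$. So \eqref{eq:rule} holds in both cases. By Lemma~\ref{lem:decay}, no errors remain after $O(\log k)$ rounds, and
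\begin{equation}\label{eq:total}
\sum_{t\ge0}\|p_t\|\le(1+8q^2)\|p_0\|\le k/d^{C-1}.
\end{equation}

To implement this quickly, call $v$ \emph{unsatisfied} if $h(y|_v)\ne h(x|_v)$. Other vertices flip nothing and can be skipped. We compute $Hy$ once, in time $O(k\log^2d)$, and keep a linked list of the unsatisfied vertices on each side. Processing one vertex, and then recomputing its status and that of its neighbors, takes time at most $d^{C_1}$ for some constant $C_1$. An unsatisfied vertex has a wrong edge, so round $t$ processes at most $\|p_{t-1}\|$ vertices. With $C=\max\{3,C_1+1\}$, the bound \eqref{eq:total} shows that all the rounds together take time $O(k)$.
\end{proof}

\section{The recursive construction}\label{sec:main}

We first describe one level of the recursion.

\begin{lemma}\label{lem:step}
Let $m,u,d,k$ and $H$ be as in Proposition~\ref{prop:H}. Let $E'$ be a binary $(\delta_0,Q,T,\Delta)$-code with message length $k/2^u$ and length $n'\le k$. Then $F(x)=(x,E'(Hx))$ is a binary
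\[
\Big(\tfrac12\delta_0d^{-C},\ \ Q\,k^{O(1/m)}d^{O(1)}\log k,\ \ T+O(k\log^2d),\ \ \Delta+O(\log d)\Big)\text{-code}
\]
of length $k+n'$.
\end{lemma}

\begin{proof}
The bounds on the circuit are immediate. Since $k+n'\le2k$, a received word has at most $\delta_0k/d^C$ errors. This is at most $k/d^C$. It is also at most $\delta_0n'$, because $n'\ge k/2^u\ge k/d$. So Proposition~\ref{prop:H} applies to the first part of the word, and the decoders of $E'$ apply to the second.

The global decoder recovers $Hx$ with one call to the global decoder of $E'$, and then recovers $x$. For local decoding, a bit of the second part is handled by the local decoder of $E'$. For a bit of $x$, run the local algorithm of Proposition~\ref{prop:H}, and answer each query to $Hx$ by the majority of $O(\log k)$ runs of the local decoder of $E'$. There are $k^{O(1)}$ such queries, so with probability at least $9/10$ all the answers are correct. The output is therefore correct with probability at least $4/5$.
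\end{proof}

We can now prove the main theorem, which we restate in the notation of Section~\ref{sec:prelim}.

\begin{theorem*}[Theorem~\ref{thm:main}, restated]
For all $\alpha,\epsilon>0$ there is a $\delta>0$ such that, for every sufficiently large $k$, one can construct in polynomial time a binary
\[
\big(\delta,\ k^\epsilon,\ O_{\alpha,\epsilon}(k),\ O_{\alpha,\epsilon}(\log k)\big)\text{-code}
\]
with message length $k$ and length at most $(1+\alpha)k$.
\end{theorem*}

\begin{proof}
Assume that $\alpha\le1$, and for now that $k$ is a power of two. Let $M\ge m_0$ be a power of two with $2^{M^3}\ge2A_1/\alpha$. Below we will also need $M$ to be large in terms of $\epsilon$. Throughout, $k$ is large in terms of $M$.

\smallskip\noindent\textbf{Parameters.}
Let $J$ be the least positive integer with $(2^JM)^3\ge2\log\log k$, and let $\theta=2^{-M^2}/M$. Set
\begin{align*}
m_j&=2^jM, & u_j&=m_j^3 \qquad (1\le j\le J),\\
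m_{J+1}&=M, & u_{J+1}&=\lfloor\theta\log k\rfloor .
\end{align*}
Let $d_j=d(m_j,u_j)$, $k_1=k$ and $k_{j+1}=k_j/2^{u_j}$. The first $J$ levels shrink the message by a polylogarithmic factor, and the last one shrinks it by a polynomial factor.

By the minimality of $J$, we have $2\log\log k\le u_J<16\log\log k$. Hence $J=O(\log\log\log k)$. As $\sum_{j\le J}u_j\le2u_J$, we get
\begin{equation}\label{eq:k}
\frac{k}{\log^{32}k}\le k_{J+1}\le\frac{k}{\log^2k},
\qquad k_{J+2}\le2k^{-\theta}k_{J+1}.
\end{equation}
Also $m_J^2=O((\log\log k)^{2/3})$, so \eqref{eq:d} gives
\begin{equation}\label{eq:dj}
\sum_{j\le J}\log d_j\le(\log k)^{o(1)},\qquad \log d_{J+1}\le\frac{\log k}{M}.
\end{equation}
In particular $k_j\ge d_j$ for every $j\le J+1$, as Proposition~\ref{prop:H} requires.

\smallskip\noindent\textbf{Construction.}
Let $E_{J+2}$ be the code of Lemma~\ref{lem:base} with message length $k_{J+2}$ and $\eta=\theta/2$. By \eqref{eq:k}, its length and its parameter $T$ are $O_M(k^{-\theta/2}k_{J+1})$, and so are at most $k_{J+1}$.

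For $j=J+1,J,\dots,1$, let $F_j$ be obtained from $E_{j+1}$ by Lemma~\ref{lem:step}, with parameters $m_j,u_j,k_j$. If $j\ge2$, let $E_j$ be obtained from $F_j$ by Corollary~\ref{cor:amp}. The length of $F_j$ is at most $2k_j$, so the length of $E_j$ is at most
\[
2A_1k_j=2A_12^{-u_{j-1}}k_{j-1}\le\alpha k_{j-1}.
\]
Thus Lemma~\ref{lem:step} applies again at the next step. Our code is $F_1$. Its length is at most $(1+\alpha)k$. It corrects a fraction $\frac12\delta_0d_1^{-C}$ of errors, and this fraction depends only on $M$. All the ingredients can be built in time polynomial in $k$.

\smallskip\noindent\textbf{Size and global decoding time.}
Level $j$, including its amplification, adds $O(k_j\log^2d_j)$ to $T$. For $j=1$ this is $O_M(k)$. For $j=J+1$ it is $O(k)$, by \eqref{eq:k} and \eqref{eq:dj}. For $2\le j\le J$ we have $k_j\le2^{-u_{j-1}}k=2^{-m_j^3/8}k$, so \eqref{eq:d} gives
\[
\sum_{j=2}^Jk_j\log^2d_j\le k\sum_{m\ge1}2^{-m^3/8}\,4^{m^2}m^6=O(k).
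\]
Therefore $T=O_M(k)$.

\smallskip\noindent\textbf{Depth.}
The base code has depth $O_M(\log k)$, and level $j$ adds $O(\log d_j)$. By \eqref{eq:dj}, the total is $O_M(\log k)$.

\smallskip\noindent\textbf{Locality.}
The base code has $Q=O_M(k^{\theta})$. Level $j$, including its amplification, multiplies $Q$ by at most $k^{O(1/m_j)}d_j^{O(1)}\log k$. We have $\theta\le1/M$ and $\sum_{j\le J+1}1/m_j\le2/M$. Together with \eqref{eq:dj} and the bound on $J$, this gives
\[
\log Q\le O\!\left(\frac{\log k}{M}\right)+o(\log k).
\]
The implied constant in the first term is absolute. So for $M$ large enough, $Q\le k^{\epsilon/2}$.

\smallskip\noindent\textbf{General message lengths.}
For arbitrary $k$, let $k'$ be the power of two in $(\alpha k/2,\alpha k]$. Pad the message to a multiple of $k'$, cut it into at most $2/\alpha+1$ pieces of length $k'$, and encode each piece separately. This changes the error fraction and the costs by factors that depend only on $\alpha$. The length is at most $(1+\alpha)^2k$, and rescaling $\alpha$ finishes the proof.
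\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the first part, write $\delta=(1-R)/2-\gamma$ with $0<\gamma<(1-R)/2$. Take the code of Theorem~\ref{thm:main} with $\alpha=\gamma/4$ and exponent $\epsilon/2$. Let $D$ be a large constant power of two, and let $B$ be the Reed--Solomon code over $\F_D$ of length $D$ and dimension $\lceil(R+\gamma/2)D\rceil$. It corrects a fraction $\rho=(1-R)/2-\gamma/2$ of errors.

Apply part 2 of Lemma~\ref{lem:ael}, with $\gamma/2$ in place of $\gamma$. The resulting code corrects a $\delta$ fraction of errors. Its rate is at least $(R+\gamma/2)/(1+\gamma/4)-o(1)$, which exceeds $R$ for large $k$. Since $D$ is constant, the other parameters change by constant factors.

For the second part, use the first part with rate $\sqrt R$, error fraction $(1-\sqrt R)/4$ and exponent $\epsilon/2$. By taking $D$ large, we may assume that its symbols are long. The Gilbert--Varshamov bound then gives a binary linear code for one symbol that has rate at least $\sqrt R$ and corrects a positive fraction of errors depending only on $R$. This code has constant size, and we concatenate with it using part 1 of Lemma~\ref{lem:ael}.
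\end{proof}

\section{Conclusion}

Local correction with $n^\epsilon$ queries costs only a constant factor in encoding. Several questions remain.
\begin{enumerate}
\item Is there a code of constant rate that has both $n^{o(1)}$ queries and an encoder of size $O(n)$? A negative answer would give a superlinear circuit lower bound for the explicit codes of \cite{KMRS17}.
\item Our constants grow very quickly with $1/\epsilon$. What is the right dependence?
\item Our global decoder runs in linear time on a RAM. Can it be replaced by a circuit of linear size, while keeping locality?
\end{enumerate}

\appendix
\section{Proofs of the standard constructions}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ael}]
For part 1, encode each symbol of $E(x)$ with $B$. If at most a $\rho\delta$ fraction of the result is corrupted, then at most $\delta n$ blocks have more than $\rho D$ errors. Decoding every block therefore gives a word within distance $\delta n$ of $E(x)$, and each symbol of this word can be computed in time $O(t)$. Run the decoders of $E$ on it. To correct a symbol of the new codeword, correct the corresponding symbol of $E(x)$ and apply $B$.

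For part 2, pad $E(x)$ with zeros and cut it into $N$ blocks of $b$ bits. Take the graph of Proposition~\ref{prop:exp} with degree $D$ and with $N$ vertices on each side. Encode the $i$th block with $B$, and write the $D$ resulting symbols on the edges at the $i$th left vertex. The new codeword has one symbol for each right vertex, namely the tuple written on its edges.

Suppose that at most a $\rho-\gamma$ fraction of the right vertices are corrupted. By \eqref{eq:mix} and Chebyshev's inequality, the fraction of left vertices with more than $\rho D$ corrupted edges is at most $D^{-2c}/\gamma^2\le\delta/2$. Decoding $B$ at each left vertex thus gives a word $y$ that differs from $E(x)$ in at most $\delta Nb/2\le\delta n$ positions. All of $y$ can be computed in time $O(Nt)$, and any one bit in time $t^{O(1)}$. Run the decoders of $E$ on $y$.

Finally, a symbol of the new codeword depends on at most $Db\le t^2$ bits of $E(x)$. To correct it, recover each of these bits by the majority of $O(\log t)$ runs of the local decoder, and re-encode.
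\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:amp}]
Let $b$ be the least power of two such that $D=Ab$ satisfies $D\ge d_0$ and $D^{-2c}\le\rho_0^2\delta/8$. Then $b\le\delta^{-O(1)}$.

If $n<b$, use $S_n\circ E$. Its local decoder can afford to read and decode the whole word. Otherwise, apply part 2 of Lemma~\ref{lem:ael} with $B=S_b$ and $\gamma=\rho_0/2$, and then part 1 with $B=S_D$. In both steps $t=O(b)$ and $\Delta'=O(\log 2b)$, and $Nb\le2n$. The error fraction is $\rho_0^2/2=\delta_0$, and the length is $A^2Nb\le A_1n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Let $m$ be a power of two that is large in terms of $\eta$. Let $q=2^\ell$ be the least power of two with $(q/(4m))^m\ge k$, so that $q=O_m(k^{1/m})$. Fix $I\subseteq\F_q$ of size $q/(4m)$. View the padded message as a $\{0,1\}$-valued function on $I^m$, and extend it to the polynomial $f$ whose individual degrees are less than $|I|$. The codeword lists the values of $f$ on $\F_q^m$, each written with $\ell$ bits.

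The extension is computed in $m$ passes, one for each coordinate. A pass applies at most $q^{m-1}$ univariate extensions. Each is an $\F_2$-linear map with at most $\ell q$ inputs and outputs, so it has size $q^{O(1)}$ and depth $O(\log q)$. The total size is $O_m(k^{1+O(1/m)})$, and the depth is $O_m(\log k)$.

Suppose that at most a fraction $\delta=4^{-m}/(3q\ell)$ of the bits are wrong. Then at most a fraction $4^{-m}/(3q)$ of the values are wrong. To recover $f(z)$, choose $\xi\in\F_q^m$ uniformly, read the values at $z+\tau\xi$ for $\tau\ne0$, and interpolate. This is possible because $\deg f<q/4$. Each of these points is uniform, so with probability at least $2/3$ all the values are correct. This recovers both codeword bits and message bits, in time $O_m(k^{O(1/m)})$.

The global decoder also makes $m$ passes. In pass $i$, it decodes each line in the $i$th coordinate direction as a Reed--Solomon codeword with up to $q/4$ errors, in time $q^{O(1)}$ per line. Let an \emph{$i$-slice} be a set obtained by fixing the last $m-i$ coordinates, and call it \emph{dirty} if it contains a wrong value after pass $i$ (initially, if $i=0$). An $i$-slice can be dirty only if more than a quarter of its $(i-1)$-slices are dirty. So the fraction of dirty slices grows by a factor of at most $4$ in each pass. After pass $m$ it is less than $1$, which means that no errors remain.

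Now apply Corollary~\ref{cor:amp}, and note that $\delta^{-O(1)}=O_m(k^{O(1/m)})$. For $m$ large enough, every exponent $O(1/m)$ above is at most $\eta$.
\end{proof}

\end{document}
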